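\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\vepsilon}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bC}{\mathbb{C}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\begin{document}

\title[The H\"older continuous subsolution theorem]{A short proof of the
H\"older continuous subsolution theorem on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ko\l odziej and Nguyen that the
Monge-Amp\`ere equation on a compact Hermitian manifold has a H\"older
continuous solution whenever it has a H\"older continuous subsolution. The
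proof compares a smooth approximate solution with one of its translates in a
coordinate ball. It uses neither capacities nor Demailly's regularization.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Hermitian manifold the complex Monge-Amp\`ere equation with smooth
positive right hand side was solved by Tosatti and Weinkove \cite{TW10}.
Ko\l odziej and Nguyen \cite{KN18} later described all right hand sides for
which there is a H\"older continuous solution, extending a result of Demailly
et al.\ \cite{DDG14} for K\"ahler manifolds. In this note we deduce that
description directly from the smooth case.

Throughout, $(X,\omega)$ is a connected compact Hermitian manifold of dimension
$n$ and $\mu$ is a positive Radon measure on $X$. We write
$\omega_u=\omega+dd^cu$, and call a quasi-plurisubharmonic function $u$
$\omega$-psh when $\omega_u\geq0$.

\begin{defn}
The class $\cM$ consists of the measures $\mu$ such that
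$\mu\leq C_0\,\omega_u^n$ on $X$ for a constant $C_0>0$ and a H\"older
continuous $\omega$-psh function $u$, called a {\em subsolution}.
\end{defn}

The statement to be proved is \cite[Theorem~1.3]{KN18}.

\begin{thm}\label{thm:main}
Let $0<\mu(X)<+\infty$. Then $\mu\in\cM$ if and only if
$$(\omega+dd^c\vphi)^n=c\,\mu$$
for some H\"older continuous $\omega$-psh function $\vphi$ and some constant
$c>0$.
\end{thm}

The original proof first constructs a continuous solution, using the weak
solutions and the modified comparison principle of \cite{KN15} and the
exponential estimate of \cite{DNS10}. It then combines a stability estimate,
obtained through capacities, with Demailly's regularization \cite{De94} and the
Kiselman-Legendre transform. The first step was later generalized in
\cite{KN21}. For densities in $L^p$ the uniform and stability estimates have
been streamlined in \cite{LPT21, GL23, Da26}, but the H\"older estimates of
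\cite{LPT21, Da26} still go through \cite{De94}. Recent arguments which
regularize by a flow instead (see \cite{HZ26} and the introduction of
\cite{JLZ26}) also deal with $L^p$ densities and rely on a stability theorem.

We use none of these tools. We smooth $\mu$, apply \cite{TW10}, and bound the
smooth solutions in a H\"older norm, so that existence and regularity come
together from the Arzel\`a-Ascoli theorem. The bound rests on two observations.
First, at a pair of points where the quotient
$$\frac{\vphi(z+h)-\vphi(z)}{|h|^\alpha\,\vphi(z+h)}$$
is largest, a multiple of the translate $\vphi(\cdot+h)$, corrected by a
quadratic, is an $\omega$-psh function which rises above $\vphi$ inside a
coordinate ball but not on its boundary. This replaces the regularization.
Second, it stays above $\vphi$ on a small ball of known radius, so one
comparison with $\log|z|$ bounds its height (Proposition~\ref{prop:key}). This
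replaces the stability estimate. The same proposition, applied at the minimum
of $\vphi$, controls the oscillation of $\vphi$ and the constant $c$.

Several ingredients are borrowed. Working in flat charts, at the expense of a
small exponent, is the approach of Ko\l odziej \cite{Kol08} in the K\"ahler
case. Maximizing over pairs of points is classical \cite{IL90}. The closest use
of this idea that we know is by Jin, Liu and Zhang \cite{JLZ26}. They combine a
weight depending on the solution with translated potentials, and so improve an
already known H\"older estimate to the sharp one for $L^p$ densities on
K\"ahler manifolds. According to \cite{HZ26}, McCleerey has announced a
two-point argument in that setting as well. Localization at a minimum by a
quadratic is due to B\l ocki \cite{Bl11}. The auxiliary Dirichlet problem in
Proposition~\ref{prop:key} follows Guo, Phong and Tong \cite{GPT23, GP22}; see
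also \cite{Liu24}. Lemma~\ref{lem:L1} is a local form of an inequality of Dinh
and Nguyen \cite{DN14}.

The argument also gives \cite[Corollary~1.4]{KN18}, with no need to produce a
subsolution first.

\begin{cor}
If $\mu=g\,\omega^n\neq0$ with $0\leq g\in L^p(\omega^n)$, $1<p<\infty$, then
the equation of Theorem~\ref{thm:main} has a H\"older continuous solution.
\end{cor}

\begin{proof}
The subsolution is used below only to obtain \eqref{eq:L1}. For this $\mu$,
H\"older's inequality gives \eqref{eq:L1} with $\gamma=1-1/p$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not specify the exponent. As in \cite{Kol08}, ours
depends on $(X,\omega)$ and on the uniform bound for the solution. The longer
proof in \cite{KN18} yields an exponent depending only on $n$ and on the
exponent of the subsolution. We do not recover that refinement.
\end{remark}

\section{Preliminaries}

Let $B_R=\{|z|<R\}\subset\bC^n$ and $\beta=dd^c|z|^2$. Fix finitely many
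holomorphic charts, each identifying an open subset of $X$ with a neighborhood
of $\bar B_4$, such that the balls $B_1$ cover $X$. The word ``chart'' always
refers to one of these. Choose $K\geq1$ so that, with $a:=1/(2K)$, in every
chart
\begin{equation}\label{eq:K}
2a\beta\leq\omega\leq K\beta,\qquad
\omega(z')\leq\omega(z)+K|z'-z|\,\beta\qquad(z,z'\in\bar B_4).
\end{equation}
In particular $v+K|z|^2$ is psh on $B_4$ whenever $v$ is $\omega$-psh.
Transition maps are Lipschitz on compact sets, so there is $L\geq1$ with the
following property.
\begin{itemize}
\item[$(*)$] If two points have coordinates $z$, $z+h$ in some chart, with
$|z|\leq3$ and $|h|\leq1/L$, then in a suitable chart they have coordinates
$z'$, $z'+h'$ with $|z'|\leq1$ and $|h'|\leq L|h|$.
\end{itemize}

From Bedford-Taylor theory \cite{BT76, BT82} we need three facts, only for
continuous psh functions in $\bC^n$.
\begin{itemize}
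\item The measure $dd^cv_1\wedge\dots\wedge dd^cv_n$ is weakly continuous under
uniform convergence of the $v_i$.
\item Its mass on a compact subset is at most $C\prod\|v_i\|_\infty$ (the
Chern-Levine-Nirenberg inequality).
\item If $v,w$ are continuous on a closed ball and agree on its boundary, then
$\int_{\{w<v\}}(dd^cv)^n\leq\int_{\{w<v\}}(dd^cw)^n$ (the comparison
principle).
\end{itemize}
We also quote two existence theorems for smooth data. For $n=1$ both reduce to
the Poisson equation.

\begin{thm}[\cite{TW10}]\label{thm:TW}
For every smooth positive volume form $\nu$ on $X$ there are a smooth
$\omega$-psh function $\vphi$ and a constant $c>0$ with
$\omega_\vphi^n=c\,\nu$.
\end{thm}

\begin{thm}[\cite{CKNS85}]\label{thm:CKNS}
For every smooth positive volume form $\Theta$ on a closed ball
$\bar D\subset\bC^n$ there is a psh function $w\in C^\infty(\bar D)$ with
$(dd^cw)^n=\Theta$ and $w=0$ on $\partial D$.
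\end{thm}

The last quoted result is the uniform form of Skoda's integrability theorem,
for the smooth measure $\omega^n$. See \cite[Theorem~8.11]{GZ17}, and
\cite[proof of Theorem~2.1]{GL23} for its use on Hermitian manifolds.

\begin{lem}\label{lem:skoda}
There are $b,C>0$ such that $\int_Xe^{b(\sup_Xv-v)}\,\omega^n\leq C$ for every
$\omega$-psh function $v$.
\end{lem}

From now on $C$ stands for positive constants depending only on $(X,\omega)$,
the charts, $\mu$ and its subsolution. We denote by $\rho_s$ a standard
mollifier supported in $B_s$. The next inequality is essentially in
\cite{DN14}. We prove it by a single integration by parts.

\begin{lem}\label{lem:L1}
Let $\mu\in\cM$. There is $0<\gamma<1$ such that in every chart, for all
continuous psh functions $0\leq v'\leq v\leq1$ on $B_2$,
\begin{equation}\label{eq:L1}
\int_{B_1}(v-v')\,d\mu\leq C\,\|v-v'\|_{L^1(B_2)}^\gamma .
\end{equation}
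\end{lem}

\begin{proof}
Replacing the subsolution $u$ by $C_0^{1/n}(u+K|z|^2)$, we have
$\mu\leq(dd^cu)^n$ on $B_4$, where $u$ is psh and H\"older continuous with some
exponent $0<\theta\leq1$. For $0<s\leq1$ the functions $u_s=u*\rho_s$ are psh
and uniformly bounded on $B_2$, and there
$$|u-u_s|\leq Cs^\theta,\qquad dd^cu_s\leq Cs^{-2}\beta .$$
Put $\xi=\max\{|z|^2-1,0\}$ and
$$f:=(v-v'-\xi)_+=\max\{v,v'+\xi\}-(v'+\xi).$$
This is a difference of two continuous psh functions on $B_2$ with values in
$[0,4]$. It vanishes for $|z|^2\geq2$, and $0\leq f\leq v-v'$, with $f=v-v'$ on
$B_1$. Let $T=\sum_{k=0}^{n-1}(dd^cu)^k\wedge(dd^cu_s)^{n-1-k}$, so that
$(dd^cu)^n-(dd^cu_s)^n=dd^c(u-u_s)\wedge T$. Since $T$ is closed and $f$ has
compact support,
$$\int f\,(dd^cu)^n=\int f\,(dd^cu_s)^n+\int(u-u_s)\,dd^cf\wedge T .$$
By the Chern-Levine-Nirenberg inequality the total variation of
$dd^cf\wedge T$ is at most $C$. Hence, if $m\in[0,1]$ is the mean value of
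$v-v'$ on $B_2$,
$$\int_{B_1}(v-v')\,d\mu\leq C\,(s^{-2n}m+s^\theta).$$
We may assume $m>0$. The choice $s=m^{1/(2n+\theta)}$ gives \eqref{eq:L1} with
$\gamma=\theta/(2n+\theta)$.
\end{proof}

Only local subsolutions were used here. Since the charts can be taken as small
as we like, the proof of Theorem~\ref{thm:main} applies verbatim when $\mu$ is
locally dominated by Monge-Amp\`ere measures of H\"older continuous psh
functions.

We now smooth $\mu$ by local convolutions, as in \cite{GZ07}.

\begin{lem}\label{lem:smooth}
Suppose that $\mu$ satisfies \eqref{eq:L1}. There are smooth positive volume
forms $\mu_j$ converging weakly to $\mu$, with $\mu_j(X)\geq\mu(X)$, such that
\begin{equation}\label{eq:L1j}
\int_X(v-v')\,d\mu_j\leq CR\,\|v-v'\|_{L^1(\omega^n)}^\gamma
\end{equation}
for all $j$, all $R\geq1$ and all continuous $\omega$-psh functions
$0\leq v'\leq v\leq R$.
\end{lem}

\begin{proof}
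Take a partition of unity $\{\chi_i\}$ subordinate to the balls $B_1$ and set
$$\mu_j=\sum_i(\chi_i\mu)*\rho_{1/j}+\frac1j\,\omega^n,$$
each convolution being taken in its own chart. Only \eqref{eq:L1j} needs an
argument, and it is clear for the last summand. The integral of $v-v'$ against
the $i$-th summand is at most
$$\sup_{|h|\leq1}\int_{B_1}(v-v')(z+h)\,d\mu(z).$$
It remains to apply \eqref{eq:L1} to $(v(z+h)+K|z|^2)/(5KR)$ and
$(v'(z+h)+K|z|^2)/(5KR)$, which are psh on $B_2$ with values in $[0,1]$.
\end{proof}

The following local estimate takes the place of both the uniform estimate and
the stability estimate.

\begin{prop}\label{prop:key}
Let $\vphi,\psi$ be smooth $\omega$-psh functions on the closure of a
coordinate ball $D=\{|z-z_0|<1\}$. Suppose that for some $t>0$ and $0<r<1$
\begin{equation}\label{eq:bump}
\psi\leq\vphi\ \text{ on }\partial D,\qquad
\psi\geq\vphi+t\ \text{ on }\{|z-z_0|\leq r\}.
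\end{equation}
Then, with a dimensional constant $C_n$,
$$t^{n+1}\leq C_n\Big(\log\frac1r\Big)^n\int_D(\psi-\vphi)_+\,\omega_\vphi^n .$$
\end{prop}

\begin{proof}
Let $\Theta$ be any smooth volume form on $\bar D$ with
$\Theta>\frac2t(\psi-\vphi)_+\,\omega_\vphi^n$, and let $w\leq0$ be given by
Theorem~\ref{thm:CKNS}. We claim that $\psi-\vphi+w\leq t/2$. If not, this
function has its maximum at an interior point, at which $\psi-\vphi>t/2$ and
$$0\leq dd^cw\leq\omega_\vphi-\omega_\psi\leq\omega_\vphi .$$
At that point
$\Theta\leq\omega_\vphi^n\leq\frac2t(\psi-\vphi)_+\,\omega_\vphi^n$, contrary
to the choice of $\Theta$.

Thus $w\leq-t/2$ for $|z-z_0|\leq r$. The maximum principle on the complex
lines through $z_0$ gives
$$w\leq\ell:=\frac{t}{2\log(1/r)}\max\{\log|z-z_0|,\log r\}.$$
So $2w<\ell$ in $D$, and both functions vanish on $\partial D$. By the
comparison principle
$$2^n\int_D\Theta\geq\int_D(dd^c\ell)^n
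=\kappa_n\Big(\frac{t}{2\log(1/r)}\Big)^n,$$
where $\kappa_n>0$ is the Monge-Amp\`ere mass of $\max\{\log|z|,0\}$ in
$\bC^n$. Now let $\Theta$ tend uniformly to
$\frac2t(\psi-\vphi)_+\,\omega_\vphi^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

A H\"older continuous solution is itself a subsolution, with $C_0=1/c$. For the
converse let $\mu\in\cM$ and take $\mu_j$ from Lemmas~\ref{lem:L1}
and~\ref{lem:smooth}. Theorem~\ref{thm:TW} provides smooth $\omega$-psh
functions $\vphi_j$ and constants $c_j>0$ with
$$\omega_{\vphi_j}^n=c_j\,\mu_j,\qquad\min_X\vphi_j=1 .$$
Until the last step we fix $j$ and write
$$\vphi=\vphi_j,\qquad c=c_j,\qquad S=\max_X\vphi\geq1 .$$
The constants $C$ do not depend on $j$. Since $S$ is not yet known to be
bounded, we keep track of it in all estimates.

In each chart $\omega_\vphi\leq dd^c(\vphi+K|z|^2)$, so the
Chern-Levine-Nirenberg inequality gives
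$c\,\mu(X)\leq\int_X\omega_\vphi^n\leq CS^n$. As $\mu(X)>0$,
\begin{equation}\label{eq:c}
c\leq CS^n .
\end{equation}
Next, let $D=\{|z-z_0|<1\}$ with $|z_0|\leq1$ in some chart, and let
$\psi\leq2S$ be a smooth $\omega$-psh function on $\bar D$ satisfying
\eqref{eq:bump}. The function $v$ equal to $\max\{\vphi,\psi\}$ on $D$ and to
$\vphi$ elsewhere is continuous and $\omega$-psh on $X$.
Proposition~\ref{prop:key} and \eqref{eq:L1j}, with $v'=\vphi$, yield
\begin{equation}\label{eq:key}
t^{n+1}\leq C\,c\,S\Big(\log\frac1r\Big)^n\|(\psi-\vphi)_+\|_{L^1(D)}^\gamma .
\end{equation}
We shall use this for two choices of $\psi$.

\medskip
{\em The H\"older estimate in terms of $S$.} Put
$$\alpha=\frac{a\gamma}{2(n+1)LS}.$$
Then
\begin{equation}\label{eq:alpha}
L^\alpha-1\leq\alpha L\leq\frac a{2S},\qquad
(n+1)\alpha\leq\frac\gamma2,\qquad\frac1\alpha\leq CS .
\end{equation}
Let $A$ be the least number $\geq1$ such that in every chart
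\begin{equation}\label{eq:A}
\vphi(z+h)-\vphi(z)\leq A|h|^\alpha\,\vphi(z+h)\qquad(|z|\leq1,\ |h|\leq1).
\end{equation}
Passing to a larger ball costs only the factor $L^\alpha$:
\begin{equation}\label{eq:A3}
\vphi(z+h)-\vphi(z)\leq L^\alpha A|h|^\alpha\,\vphi(z+h)
\qquad(|z|\leq3,\ |h|\leq1).
\end{equation}
Indeed, for $|h|\leq1/L$ this follows from $(*)$, and for $|h|>1/L$ it holds
because $L^\alpha A|h|^\alpha\geq1$ and $\vphi>0$. In particular
\begin{equation}\label{eq:holder}
|\vphi(z)-\vphi(z')|\leq2SA\,|z-z'|^\alpha
\qquad(z,z'\in\bar B_3,\ |z-z'|\leq1).
\end{equation}

\begin{claim}\label{claim:A}
We have $A\leq CS^3$.
\end{claim}

\begin{proof}
We may assume $A>K/a$, so that $A>1$. Since $\vphi$ is smooth and $\alpha<1$,
equality holds in \eqref{eq:A} for some chart, some $z_0\in\bar B_1$ and some
$h$ with $0<|h|\leq1$. Fix them and put $\vepsilon=A|h|^\alpha$. Then
$$(1-\vepsilon)\,\vphi(z_0+h)=\vphi(z_0),$$
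whence $0<\vepsilon<1$. Also $K|h|\leq a\vepsilon$, because $A>K/a$. On the
closure of $D=\{|z-z_0|<1\}$ define
$$\psi(z)=(1-\vepsilon)\,\vphi(z+h)+a\vepsilon\Big(\frac12-|z-z_0|^2\Big).$$
This function is $\omega$-psh, since by \eqref{eq:K}
$$\omega_\psi(z)\geq\omega(z)-(1-\vepsilon)\,\omega(z+h)-a\vepsilon\beta
\geq\vepsilon\,\omega(z)-(K|h|+a\vepsilon)\beta\geq0 .$$

Let us verify \eqref{eq:bump}. On $\partial D$, by \eqref{eq:A3} and
\eqref{eq:alpha},
$$\psi(z)-\vphi(z)\leq(L^\alpha-1)\,\vepsilon\,\vphi(z+h)-\frac{a\vepsilon}2
\leq0 .$$
At $z_0$ we have $\psi-\vphi=a\vepsilon/2$. So for $|z-z_0|\leq r<1$, by
\eqref{eq:holder},
$$\psi(z)-\vphi(z)\geq\frac{a\vepsilon}2-4SAr^\alpha-a\vepsilon r^2
\geq\frac{a\vepsilon}2-5SAr^\alpha .$$
Thus \eqref{eq:bump} holds with $t=a\vepsilon/4$ and
$r^\alpha=a|h|^\alpha/(20S)$. For this radius
\begin{equation}\label{eq:r}
\log\frac1r=\log\frac1{|h|}+\frac1\alpha\log\frac{20S}a
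\leq CS^2|h|^{-\gamma/(2n)} .
\end{equation}

It remains to estimate the $L^1$ norm in \eqref{eq:key}. The function
$g=\vphi+K|z|^2$ is subharmonic on $B_4$ and $0\leq g\leq CS$. Integrating
$2|\nabla g|^2\leq\Delta(g^2)$ against a cut-off function gives
$\int_{B_3}|\nabla g|^2\leq CS^2$, hence $\int_{B_3}|\nabla\vphi|\leq CS$.
Since $\vphi\geq1$, we have $\psi(z)\leq\vphi(z+h)\leq S$, and therefore
\begin{equation}\label{eq:translate}
\|(\psi-\vphi)_+\|_{L^1(D)}\leq\|\vphi(\cdot+h)-\vphi\|_{L^1(B_2)}
\leq|h|\int_{B_3}|\nabla\vphi|\leq CS|h| .
\end{equation}
Inserting \eqref{eq:c}, \eqref{eq:r} and \eqref{eq:translate} in
\eqref{eq:key}, we obtain
$$A^{n+1}|h|^{(n+1)\alpha}=\vepsilon^{n+1}\leq CS^{3n+2}|h|^{\gamma/2}.$$
As $(n+1)\alpha\leq\gamma/2$ and $|h|\leq1$, the claim follows.
\end{proof}

{\em The uniform estimate.} So far only powers of $S$ have been lost.
Lemma~\ref{lem:skoda} gains an exponential.

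\begin{claim}\label{claim:S}
We have $S\leq C$ and $1/C\leq c\leq C$.
\end{claim}

\begin{proof}
Choose a chart and $z_0\in B_1$ with $\vphi(z_0)=1$. On the closure of
$D=\{|z-z_0|<1\}$ the function
$$\psi(z)=1+a\,(1-|z-z_0|^2)$$
is $\omega$-psh and $\psi\leq2$. On $\partial D$ we have $\psi=1\leq\vphi$. By
\eqref{eq:holder}, $\psi-\vphi\geq a-3SAr^\alpha$ for $|z-z_0|\leq r<1$. So
\eqref{eq:bump} holds with $t=a/2$ and $r^\alpha=a/(6SA)$, and
Claim~\ref{claim:A} gives
$$\log\frac1r=\frac1\alpha\log\frac{6SA}a\leq CS^2 .$$
The function $(\psi-\vphi)_+$ is at most $1$ and vanishes where $\vphi\geq2$.
By Lemma~\ref{lem:skoda},
$$\|(\psi-\vphi)_+\|_{L^1(D)}\leq C\int_Xe^{b(2-\vphi)}\,\omega^n
\leq Ce^{-bS}.$$
Now \eqref{eq:key} reads
\begin{equation}\label{eq:final}
1\leq C\,c\,S^{2n+1}e^{-b\gamma S}.
\end{equation}
Together with \eqref{eq:c} this gives $e^{b\gamma S}\leq CS^{3n+1}$, so
$S\leq C$. Then \eqref{eq:c} bounds $c$ from above and \eqref{eq:final} bounds
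it from below.
\end{proof}

{\em Passage to the limit.} By Claims~\ref{claim:A} and~\ref{claim:S} we have
$S\leq C$, $A\leq C$ and $\alpha\geq\alpha_*$, with $\alpha_*>0$ independent of
$j$. By \eqref{eq:holder} the sequence $\vphi_j$ is bounded in
$C^{0,\alpha_*}(X)$. Along a subsequence, $c_j\to c\in(0,+\infty)$ and
$\vphi_j$ converges uniformly to an $\omega$-psh function
$\vphi\in C^{0,\alpha_*}(X)$. In a chart $\omega_{\vphi_j}$ differs from
$dd^c(\vphi_j+K|z|^2)$ by a fixed smooth form, so uniform convergence implies
$\omega_{\vphi_j}^n\to\omega_\vphi^n$ weakly. Hence
$$\omega_\vphi^n=\lim_j c_j\,\mu_j=c\,\mu ,$$
and Theorem~\ref{thm:main} is proved. \qed

\end{document}
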